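# Hybridization Number is W[1]-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybridization Number asks whether a set of rooted phylogenetic trees on a common leaf set is displayed by a network with at most $k$ reticulations. Whether it is fixed-parameter tractable in $k$ for arbitrary, not necessarily binary, trees has been open since 2012. We prove that it is W[1]-hard, even for caterpillars. Under the Exponential Time Hypothesis (ETH), it has no $f(k)\,|I|^{o(k)}$ algorithm, where $|I|$ is the input size. For binary trees the problem is known to be fixed-parameter tractable, and we prove that ETH excludes time $2^{o(k\log k)}|I|^{O(1)}$. Both bounds are tight up to the constant in the exponent. The proofs use loose analogues of the sockets and chain redirection that Whidden and Matsen introduced for the unrooted SPR distance.

## 1. Introduction

An instance of **Hybridization Number** consists of a set $\mathcal T$ of $t$ rooted phylogenetic trees on the same set $X$ of $n$ leaves, and an integer $k\ge1$. The question is whether some network with reticulation number at most $k$ displays every tree of $\mathcal T$. As usual, the network may resolve multifurcations of the input trees.

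### Previous results

The problem is NP-hard for two binary trees [1]. It is fixed-parameter tractable (FPT) in the following cases.

| Input | Result |
|---|---|
| two binary trees | time $3.18^k\,\mathrm{poly}(n)$ [13] |
| two nonbinary trees | FPT [10] |
| three binary trees | time $2^{O(k)}\mathrm{poly}(n)$ [4] |
| any number of binary trees | kernel with $20k^2$ leaves [6] |
| $t$ nonbinary trees, $t$ bounded | kernel with $4k(5k)^t$ leaves [5] |
| maximum outdegree $\Delta$, $\Delta$ bounded | kernel with $20k^2(\Delta-1)$ leaves [5] |

The relaxation in which the clusters of the trees need only be displayed one at a time is also FPT [8].

For unrestricted input, the best known result is an $n^{f(k)}t$ algorithm [5, 7]. Van Iersel and Linz [6] called fixed-parameter tractability of the general case "a major open problem". Kelk and Scornavacca [7] suspected a positive answer. Van Iersel, Kelk and Scornavacca [5] left it as their "main remaining open problem". Separately, van Iersel, Kelk, Lekić, Whidden and Zeh [4] asked whether their single-exponential algorithm extends beyond three binary trees.

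### New results

**Theorem 1.** Hybridization Number is W[1]-hard with parameter $k$, even if every input tree is a (multifurcating) caterpillar. Unless ETH fails, it has no algorithm running in time $f(k)(n+t)^{o(k)}$ for any computable $f$.

**Theorem 2.** Unless ETH fails, Hybridization Number has no algorithm running in time $2^{o(k\log k)}(n+t)^{O(1)}$, even if every input tree is a binary caterpillar.

Theorem 1 answers the question of [5, 6, 7] negatively, unless FPT = W[1]. It also holds with the level of the network as parameter (Corollary 9). Theorem 2 excludes a single-exponential algorithm for arbitrary sets of binary trees. It does not decide the case of a fixed number $t\ge4$ of binary trees.

The following upper bounds show that both theorems are tight.

**Proposition 3.** Hybridization Number can be solved in time $(n+k)^{O(k)}t$. For binary trees it can be solved in time $2^{O(k\log k)}(n+t)^{O(1)}$.

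The algorithm uses the established method of guessing the skeleton of the network [5, 7, 8]. We include a short proof to make the exponent explicit.

### Method

Whidden and Matsen [14] proved that chain reduction preserves the unrooted SPR distance using two ideas. They fix a set of *sockets* in advance, so that different trees differ only in their connections to the sockets. They then *redirect* connections made in the middle of a chain to sockets at its ends.

We borrow the term *socket*, and both ideas have loose analogues in our networks, although we use no theorem of [14]. First, long chains force a fixed system of sockets on every network with few reticulations. The pigeonhole argument behind this is in the spirit of [6].

Second, we ration redirection. Our network has $d$ chains, each with one connection in its middle, and the position of that connection encodes a variable. Any $d-1$ of these connections can be redirected to the ends of their chains simultaneously, but all $d$ cannot. One input tree can therefore express a disjunction over the $d$ positions.

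## 2. Preliminaries

Write $[m]=\{1,\dots,m\}$. A *network* on $X$ is a directed acyclic graph with a single source, the root, whose sinks are the elements of $X$. Its *reticulation number* is its cycle rank $r(N)=|E|-|V|+1$.

A *switching* $\sigma$ of $N$ keeps exactly one incoming edge at each non-root vertex. It is a spanning out-tree of $N$. Let $\mathrm{cl}_\sigma(v)$ be the set of elements of $X$ reachable from $v$ in $\sigma$. For fixed $\sigma$, any two such sets are nested or disjoint.

A *cluster* of a tree is the set of leaves descending from one of its vertices. A switching $\sigma$ *displays* a tree $T$ on $Y\subseteq X$ if every cluster of $T$ equals $\mathrm{cl}_\sigma(v)\cap Y$ for some $v$. A network displays $T$ if one of its switchings does. For $Y=X$ this is the standard definition: $T$ is obtained from a switching by contracting edges [7]. Trees on proper subsets of $X$ occur only in an intermediate step of Section 5. Let $r(\mathcal T)$ be the least reticulation number of a network displaying every tree of $\mathcal T$.

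A network is *binary* if its leaves have indegree 1 and each other vertex is either

- a *split vertex*, with indegree at most 1 and outdegree 2, or
- a *reticulation*, with indegree 2 and outdegree 1.

Any network can be made binary without increasing $r(N)$ or losing a displayed tree [5, 7]. A binary network has $r(N)$ reticulations and $2^{r(N)}$ switchings.

An ordered partition $(Y_1,\dots,Y_p)$ of a leaf set defines a *caterpillar*. This is the tree whose clusters are the singletons and the sets $Y_1\cup\dots\cup Y_i$. We call the $Y_i$ its *layers*, with $Y_1$ the lowest. A word without repeated symbols denotes the caterpillar whose layers are its individual symbols, in order. Such a caterpillar is binary.

We use two known hardness results.

- **Clique.** Deciding whether a graph has a clique of size $\kappa$ is W[1]-hard. Under ETH it has no $f(\kappa)m^{o(\kappa)}$ algorithm on $m$-vertex graphs [3].
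- **$\kappa\times\kappa$ Clique.** Given a graph on $[\kappa]\times[\kappa]$, decide whether it has a clique of the form $\{(i,f(i)):i\in[\kappa]\}$. Under ETH this has no $2^{o(\kappa\log\kappa)}$ algorithm [11].

## 3. Forcing sockets

Call a leaf $x$ of a binary network *firm* if its parent is a split vertex and the other child of that parent starts a directed path to a leaf on which every vertex has indegree 1. The path may consist of a single leaf.

**Lemma 4.** A binary network with at most $k$ reticulations has at most $3k$ leaves that are not firm.

*Proof.* At most $k$ leaves have a reticulation as parent. Let $x$ be any other non-firm leaf, with parent $p$ and sibling $c$. Follow a directed path from $p$ through $c$. Since $x$ is not firm, the path meets a reticulation before it meets a leaf. Stop at the first reticulation and call the path $Q_x$.

Suppose $Q_x$ and $Q_{x'}$ have the same last edge, with $x\ne x'$. Their interior vertices have indegree 1, so one path is a final segment of the other. Say $Q_{x'}$ is a final segment of $Q_x$. Then the parent of $x'$ is $p$ or an interior vertex of $Q_x$. In both cases $c$ reaches $x'$ through vertices of indegree 1, so $x$ is firm, a contradiction.

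Only $2k$ edges enter reticulations, so there are at most $2k$ such leaves $x$. ∎

Fix $k$ and disjoint words $S_1,\dots,S_{L-1}$ over $X$, each of length $3k+2$. We call them *separators*. A caterpillar on $X$ is *ordered* if, for $i<j$, no leaf of $S_i$ is in a higher layer than a leaf of $S_j$. A separator is *intact* in a caterpillar if its leaves form consecutive singleton layers, in their given order. By convention, two fictitious separators $S_0$ and $S_L$ lie below and above all leaves and are always intact.

**Lemma 5 (socket lemma).** Let $N$ be a binary network on $X$ with $r(N)\le k$. One can delete $L-1$ edges of $N$ to obtain a digraph $N^\circ$ with exactly $L$ sources $\rho_1,\dots,\rho_L$, called *sockets*, such that the following hold.

**(a)** Every switching contains the deleted edges. Removing them splits it into $L$ vertex-disjoint out-trees of $N^\circ$. We call the one rooted at $\rho_i$ its *panel $i$*.

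**(b)** Let $\sigma$ display an ordered caterpillar in which $S_a$ and $S_b$ are intact. If a leaf $y$ lies strictly above $S_a$ and strictly below $S_b$, then $y$ is in a panel $i$ of $\sigma$ with $a<i\le b$.

**(c)** If the underlying undirected graph of $N^\circ$ is connected, its cycle rank is $r(N)-(L-1)$.

*Proof.* By Lemma 4, each $S_i$ contains a firm leaf $x_i$ other than its first leaf. Let $p_i$ be the parent of $x_i$, and let $\rho_i$ be the other child of $p_i$. Delete the $L-1$ distinct edges $p_i\rho_i$, and let $\rho_L$ be the root. Each $\rho_i$ with $i<L$ has indegree 1 in $N$. This gives (a) and the statement about sources. Counting edges gives (c).

For (b), we first show that if $1\le j<L$ and $S_j$ is intact, then
$$\mathrm{cl}_\sigma(\rho_j)=P_j,\quad\text{where $P_j$ is the set of leaves in layers strictly below }x_j.\tag{1}$$
Both $P_j$ and $P_j\cup\{x_j\}$ are clusters of the caterpillar. Firmness gives $\mathrm{cl}_\sigma(\rho_j)\ne\emptyset$. Hence $\mathrm{cl}_\sigma(p_j)=\mathrm{cl}_\sigma(\rho_j)\cup\{x_j\}$ is the smallest set $\mathrm{cl}_\sigma(v)$ properly containing $\{x_j\}$, and so it is contained in $P_j\cup\{x_j\}$. It meets $P_j$ and is not contained in $P_j$, so it contains $P_j$. This proves (1).

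Let $y$ be in panel $i$. Suppose $b<L$ and $i\ne b$. By (1), $\rho_b$ is an ancestor of $y$ in $\sigma$, and therefore a proper ancestor of $\rho_i$. Hence $x_i\in\mathrm{cl}_\sigma(\rho_b)=P_b$. Since the caterpillar is ordered, $i<b$. Thus $i\le b$ in all cases.

Now suppose $a\ge1$. By (1), $y\notin\mathrm{cl}_\sigma(\rho_a)$, so $i\ne a$. If $i<a$, then $\mathrm{cl}_\sigma(\rho_a)$ contains both $x_i$ and the first leaf of $S_a$. So $\rho_a$ is a proper ancestor of $x_i$ in $\sigma$, and hence an ancestor of $\rho_i$ and of $y$. This is a contradiction. Thus $i>a$. ∎

The next lemma is what limits redirection.

**Lemma 6 (exclusion).** Suppose the underlying graph of $N^\circ$ is a tree. Let $x\ne y$ be leaves, and let $\rho_i\ne\rho_j$ be sockets that each reach both $x$ and $y$ in $N^\circ$. Then no switching has $x$ in panel $i$ and $y$ in panel $j$.

*Proof.* Paths in $N^\circ$ are unique. Let $g$ be the last common vertex of the directed paths from $\rho_i$ to $x$ and to $y$. Their parts from $g$ onward form the undirected path between $x$ and $y$. On that path, $g$ is the only vertex with two outgoing path edges. So $g$ depends only on $x$ and $y$, and the paths from $\rho_j$ to $x$ and $y$ also contain $g$. In particular, the path from $\rho_i$ to $x$ meets the path from $\rho_j$ to $y$. Distinct panels are disjoint, and the claim follows. ∎

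## 4. Proof of Theorem 1

### 4.1 Threshold formulas

A *threshold formula* has variables $\xi_1,\dots,\xi_d$ with values in $[m]$, where $d\ge2$. It is a conjunction of clauses. Each clause is a disjunction containing exactly one literal for each variable. The literal for $\xi_j$ has the form $\xi_j\le a$ or $\xi_j>a$, with $a\in[m]$. A clause that omits $\xi_j$ can be padded with the false literal $\xi_j>m$.

Let $G$ be a graph on $[m]$ and let $\kappa\ge2$. Take $d=2\kappa$ variables $\alpha_i,\beta_i$, for $i\in[\kappa]$. The clauses
$$(\alpha_i\le a\ \vee\ \beta_i>a),\qquad(\beta_i\le a\ \vee\ \alpha_i>a)\qquad(a\in[m])$$
together say that $\alpha_i=\beta_i$. For each $i<j$ and each ordered pair $(u,v)$ of equal or nonadjacent vertices, add the clause
$$\alpha_i\le u-1\ \vee\ \beta_i>u\ \vee\ \alpha_j\le v-1\ \vee\ \beta_j>v,$$
omitting any literal "$\le0$". Given the equalities, this clause says that $(\alpha_i,\alpha_j)\ne(u,v)$. The formula has polynomial size, and it is satisfiable exactly when $G$ has a clique of size $\kappa$.

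We now turn any threshold formula $\Phi$, in polynomial time, into a set $\mathcal T$ of caterpillars such that
$$\Phi\text{ is satisfiable}\iff r(\mathcal T)\le k:=4d-1.\tag{2}$$
For the formula above, $k=8\kappa-1$. So (2) implies both parts of Theorem 1.

### 4.2 The trees

Put $L=4d$ and take separators $S_1,\dots,S_{L-1}$ of length $3k+2$. *Slot $i$* is the space between $S_{i-1}$ and $S_i$. Variable $\xi_j$ is given four slots:
$$\ell_j=3j-2,\qquad c_j=3j-1,\qquad h_j=3j,\qquad q_j=3d+j.$$
The *backbone* is the word $S_1S_2\cdots S_{L-1}$ with a *chain* $y^j_0y^j_1\cdots y^j_m$ of new leaves inserted in each slot $c_j$. With empty slots shown in brackets, it consists of the blocks
$$[\ell_j]\ \ S_{\ell_j}\ \ y^j_0\cdots y^j_m\ \ S_{c_j}\ \ [h_j]\ \ S_{h_j}\qquad(j=1,\dots,d),$$
followed by
$$[q_1]\ S_{q_1}\ [q_2]\ \cdots\ S_{q_{d-1}}\ [q_d].$$
The set $X$ consists of the backbone leaves and $d+1$ further leaves $z_1,\dots,z_d,w$.

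Each input tree is obtained from the backbone by inserting these further leaves and merging some consecutive layers. Backbone leaves not mentioned below remain singleton layers.

**Test trees.** For each $j\in[d]$ and $s\in\{\ell_j,h_j,q_j\}$, the tree $T_{j,s}$ has

- the layer $\{z_j,w\}$ in slot $s$, and
- the layer $\{y^i_0,\dots,y^i_{m-1},z_i\}$ for every $i\ne j$.

**Clause trees.** For each clause $C$, the tree $T_C$ has

- the layer $S_{\ell_j}\cup\{y^j_0,\dots,y^j_{a-1}\}\cup\{z_j\}$ for each literal $\xi_j\le a$ of $C$,
- the layer $\{y^j_{a+1},\dots,y^j_m\}\cup S_{c_j}\cup\{z_j\}$ for each literal $\xi_j>a$ of $C$, and
- the top layer $S_{q_1}\cup\dots\cup S_{q_{d-1}}\cup\{w\}$.

Let $\mathcal T$ consist of all test trees and clause trees. All are ordered caterpillars. In a test tree every separator is intact. In a clause tree the separators $S_3,S_6,\dots,S_{3d}$ are intact.

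### 4.3 From an assignment to a network

**Lemma 7.** If $\Phi$ is satisfiable, then $r(\mathcal T)\le4d-1$.

*Proof.* Fix a satisfying assignment $\xi$. Insert one placeholder leaf in every slot of the backbone. In slot $c_j$, put it between $y^j_{\xi_j-1}$ and $y^j_{\xi_j}$. Take the binary caterpillar of the resulting word and modify it as follows.

1. For each $j$, identify the placeholders of slots $\ell_j,h_j,q_j$ into one vertex $g_j$.
2. Call the placeholder of slot $c_j$ $\bar z_j$. Add the edges $g_j\bar z_j$ and $\bar z_jz_j$.
3. Add a vertex $\bar w$, the edges $g_j\bar w$ for all $j$, and the edge $\bar ww$.

The result is a network on $X$. Each $g_j$ has indegree 3, each $\bar z_j$ has indegree 2, and $\bar w$ has indegree $d$. Its reticulation number is $2d+d+(d-1)=4d-1$.

To display $T_{j,s}$, enter $g_j$ from slot $s$ and route both $z_j$ and $w$ through $g_j$. Attach every other $z_i$ at its position in chain $i$. That position lies between $y^i_0$ and $y^i_m$, so the resulting tree refines $T_{j,s}$.

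To display $T_C$, choose $j$ such that the literal of $C$ on $\xi_j$ is true. Route $w$ through $g_j$ from slot $q_j$, and attach $z_j$ at its position in chain $j$. Redirect each other $z_i$ through $g_i$ to an end of its chain: to slot $\ell_i$ if its literal has the form $\xi_i\le a$, and to slot $h_i$ otherwise.

This switching yields a binary caterpillar. We check that every layer of $T_C$ is an interval of its word. For the layers of $w$ and the redirected leaves this is immediate. If the true literal is $\xi_j\le a$, then $z_j$ lies after $y_0^j$ and before $y^j_a$. If it is $\xi_j>a$, then $z_j$ lies after $y^j_a$ and before $y^j_m$. So the layer of $z_j$ is also an interval. The layers occur in the correct order, so the switching displays $T_C$. ∎

### 4.4 From a network to an assignment

**Lemma 8.** If $r(\mathcal T)\le4d-1$, then $\Phi$ is satisfiable.

*Proof.* Let $N$ be a binary network displaying $\mathcal T$ with $r(N)\le k=L-1$. Apply Lemma 5, and fix a displaying switching for each input tree. Throughout, "reaches" refers to directed paths in $N^\circ$.

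**Step 1: $N^\circ$ is a tree.** By Lemma 5(b), in the switching for $T_{j,s}$:

- $z_j$ and $w$ are in panel $s$;
- $z_i$ is in panel $c_i$ for every $i\ne j$;
- all leaves of chain $i$ are in panel $c_i$, for every $i$.

Consequently, each of $\rho_{\ell_j},\rho_{h_j},\rho_{q_j}$ reaches both $z_j$ and $w$. Since $d\ge2$, the socket $\rho_{c_j}$ reaches $z_j$ as well as all of chain $j$.

Every vertex of $N^\circ$ is reached by a socket, and every socket is joined to $w$ by an undirected path. So $N^\circ$ is connected. By Lemma 5(c) its cycle rank is at most 0. Its underlying graph is therefore a tree, and Lemma 6 applies.

**Step 2: neither $\rho_{\ell_j}$ nor $\rho_{h_j}$ reaches a leaf of chain $j$.** Suppose $\rho_s$ reaches $y^j_a$, with $s\in\{\ell_j,h_j\}$. Then $\rho_s$ and $\rho_{c_j}$ each reach both $y^j_a$ and $z_j$. The switching for $T_{j,s}$ has $y^j_a$ in panel $c_j$ and $z_j$ in panel $s$. This contradicts Lemma 6.

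**Step 3: the assignment.** Fix $j$. By Step 1, the vertices reached by $\rho_{c_j}$ form an out-tree $D_j$. In every switching, panel $c_j$ is a subtree of $D_j$ with the same root. So two leaves of that panel have the same lowest common ancestor in the switching as in $D_j$. In $D_j$, define
$$u_a=\mathrm{lca}(y^j_0,y^j_a)\quad(a\in[m]),\qquad v=\mathrm{lca}(y^j_0,z_j).$$
These vertices all lie on the path from $\rho_{c_j}$ to $y^j_0$. Write $<$ for "is a proper descendant of".

We use the following consequence of the definition of display. If a displayed tree has a cluster containing $y_0^j$ and $x$ but not $x'$, then $\mathrm{lca}(y^j_0,x)<\mathrm{lca}(y^j_0,x')$ in the switching.

The tree $T_{j,\ell_j}$ thus gives $u_1<u_2<\dots<u_m$. Any tree $T_{i,s}$ with $i\ne j$ gives $v<u_m$. Define
$$\xi_j=\min\{a\in[m]:v<u_a\}.$$
Then for every $a\in[m]$,
$$\xi_j\le a\iff v<u_a.\tag{3}$$

**Step 4: every clause is satisfied.** Consider the switching for $T_C$. The leaf $w$ lies above the intact separator $S_{3d}$. By Lemma 5(b), it is in panel $q_j$ for some $j$. We show that the literal of $C$ on this $\xi_j$ is true.

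The leaf $z_j$ and the leaves of chain $j$ lie between the intact separators $S_{3j-3}$ and $S_{3j}$. So each of them is in one of the panels $\ell_j,c_j,h_j$. By Step 2, the chain leaves are in panel $c_j$.

The sockets $\rho_{\ell_j},\rho_{h_j},\rho_{q_j}$ all reach both $z_j$ and $w$, and $w$ is in panel $q_j$. By Lemma 6, $z_j$ is in neither panel $\ell_j$ nor panel $h_j$. So it too is in panel $c_j$, and we may use the vertices $u_a$ and $v$ of Step 3.

- If the literal is $\xi_j\le a$, then $T_C$ has a cluster containing $y^j_0$ and $z_j$ but not $y^j_a$. Hence $v<u_a$.
- If the literal is $\xi_j>a$, then $T_C$ has a cluster containing $y^j_0$ and $y^j_a$ but not $z_j$. Hence $u_a<v$.

In both cases the literal is true by (3). ∎

Lemmas 7 and 8 prove (2), and hence Theorem 1. ∎

### 4.5 Level

The *level* of a binary network is the largest cycle rank of one of its biconnected components.

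**Corollary 9.** Theorem 1 also holds for the problem of deciding whether a binary network of level at most $k$ displays $\mathcal T$.

*Proof.* It suffices to show that the minimum level equals $r(\mathcal T)$ for the trees of Section 4.2. Level never exceeds reticulation number.

Conversely, let a binary network $N$ display $\mathcal T$, and let $A$ be the set of leaves below a cut edge of $N$. Then $A$ is a cluster in every switching, so it is nested with or disjoint from each input cluster. Hence, if $A$ meets two layers of an input tree, it contains every layer below the higher one.

Suppose $|A|\ge2$. Any two leaves lie in different layers of some $T_{j,h_j}$, so $A$ contains the first leaf of $S_1$. Then $T_{1,\ell_1}$ gives $w\in A$. Next, $T_{d,q_d}$ gives $A\supseteq X\setminus\{z_d\}$. Finally, $T_{1,\ell_1}$ gives $A=X$.

So each cut edge has either one leaf or all leaves below it. In the first case, replace the part below the edge by that leaf. In the second case, delete the edge and the part above it. This preserves the displayed trees and does not increase the level. Afterwards all cut edges are leaf edges. Since degrees are at most 3, all cycles lie in one biconnected component, and the level equals the reticulation number. ∎

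## 5. Proof of Theorem 2

We first use sockets to remove the requirement that all trees have the same leaves. We then encode $\kappa\times\kappa$ Clique by subsequence conditions. A connection between caterpillars and supersequences was used for tree-child networks by Bulteau and Zhang [2].

### 5.1 Missing leaves

**Lemma 10.** Let $Y=\{o,y_1,\dots,y_M\}$. Let $\mathcal W$ be a set of words over $Y$, each starting with $o$ and without repeated symbols, such that every $y_i$ occurs in some word. Given $K$, one can construct in time polynomial in $|\mathcal W|+M+K$ a set $\mathcal T$ of binary caterpillars on a common leaf set with the following property:

$r(\mathcal T)\le K+M$ if and only if some network on $Y$ with reticulation number at most $K$ displays every word of $\mathcal W$.

*Proof.* Put $k=K+M$ and $L=M+1$. Take separators $S_1,\dots,S_M$, each consisting of $3k+2$ new leaves. For each $\tau\in\mathcal W$, and also for the one-symbol word $\tau=o$, put into $\mathcal T$ the word
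$$\hat\tau=\tau\,S_1\,\tau_1\,S_2\,\tau_2\cdots S_M\,\tau_M.$$
Here $\tau_i$ is empty if $y_i$ occurs in $\tau$, and $\tau_i=y_i$ otherwise.

Suppose $N'$ displays $\mathcal W$ and $r(N')\le K$. In the caterpillar $o\,S_1y_1\cdots S_My_M$, replace the leaf $o$ by $N'$. Merge the two copies of each $y_i$ into a new reticulation with child $y_i$. This adds $M$ reticulations. To display $\hat\tau$, take a switching of $N'$ displaying $\tau$, and use the upper copy of $y_i$ exactly when $y_i$ is absent from $\tau$.

Conversely, let a binary network $N$ with $r(N)\le k$ display $\mathcal T$, and apply Lemma 5. The tree $\hat o$ shows that $\rho_{i+1}$ reaches $y_i$ in $N^\circ$. In a switching displaying $\hat\tau$, all leaves of $\tau$ lie in panel 1. So $\rho_1$ reaches all of $Y$. Hence $N^\circ$ is connected, and its cycle rank is at most $k-M=K$.

Let $N'$ be the union of all directed paths in $N^\circ$ from $\rho_1$ to $Y$. It is a network on $Y$, and $r(N')\le K$ because it is a subgraph of $N^\circ$. For each $\tau\in\mathcal W$, the paths in panel 1 to the leaves of $\tau$ form an out-tree in $N'$. Any switching of $N'$ extending this out-tree displays $\tau$. ∎

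### 5.2 The words

Let $G$ be a graph on $[\kappa]\times[\kappa]$. Call a quadruple $(i,u,j,v)$ *forbidden* if either

- $i=j$ and $u\ne v$, or
- $i\ne j$ and the vertices $(i,u)$ and $(j,v)$ are nonadjacent.

Then $G$ is a yes-instance exactly when there are maps $f,f':[\kappa]\to[\kappa]$ such that no $(i,f(i),j,f'(j))$ is forbidden.

Take $K=4\kappa$ *letters* $a_u,b_u,c_u,d_u$, for $u\in[\kappa]$. Consider the following word of length $8\kappa$:
$$W=\underbrace{a_1\cdots a_\kappa}_{\rm I}\ \underbrace{b_1a_1\cdots b_\kappa a_\kappa}_{\rm II}\ \underbrace{c_1\cdots c_\kappa}_{\rm III}\ \underbrace{b_1\cdots b_\kappa}_{\rm IV}\ \underbrace{d_1c_1\cdots d_\kappa c_\kappa}_{\rm V}\ \underbrace{d_1\cdots d_\kappa}_{\rm VI}.$$
Every letter occurs twice, at nonadjacent positions. Write $W_p$ for the $p$th symbol of $W$. Add a symbol $o$ and *spacers* $s_0,\dots,s_{8\kappa}$ to form
$$W^+=o\,s_0\,W_1\,s_1\,W_2\,s_2\cdots W_{8\kappa}\,s_{8\kappa}.$$

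**Lemma 11.** The word $s_u\,a_{u'}\,b_u\,c_v\,d_{v'}\,s_{7\kappa+v-1}$ is a subsequence of $W^+$ if and only if $(u',v')\ne(u,v)$.

*Proof.* The spacer $s_u$ directly follows the first $a_u$. The spacer $s_{7\kappa+v-1}$ directly precedes the second $d_v$.

If $u'\ne u$, take $a_{u'}$ from block I when $u'>u$, and from block II when $u'<u$. Then take $b_u,c_v,d_{v'}$ from blocks II, III, V.

If $v'\ne v$, take $a_{u'},b_u,c_v$ from blocks II, IV, V. Then take $d_{v'}$ from block V when $v'>v$, and from block VI when $v'<v$.

If $(u',v')=(u,v)$, the four letters are successively forced into blocks II, IV, V, VI. The last of them then comes after $s_{7\kappa+v-1}$. ∎

Let $Z$ be the set of symbols of $W^+$, and let $Y=Z\cup\{x_i,x'_i:i\in[\kappa]\}$, where the $x_i$ and $x'_i$ are new. Let $\mathcal W$ consist of the following words.

1. The $2^K$ *selection words*, obtained from $W^+$ by deleting one occurrence of every letter.
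2. For each $i$, the words $o\,x_i\,s_\kappa$, $\ o\,s_\kappa\,x_i$, $\ o\,x'_i\,s_{7\kappa}$ and $o\,s_{7\kappa}\,x'_i$.
3. For each forbidden $(i,u,j,v)$, the word $o\,s_u\,x_i\,b_u\,c_v\,x'_j\,s_{7\kappa+v-1}$.

**Lemma 12.** $G$ is a yes-instance if and only if some network on $Y$ with reticulation number at most $K$ displays $\mathcal W$.

*Proof.* Suppose suitable maps $f,f'$ exist. Build the caterpillar of $W^+$, with one leaf for each occurrence of a symbol. Merge the two copies of each letter $z$ into a reticulation with child $z$. Below these reticulations, attach $x_i$ to the edge entering the leaf $a_{f(i)}$, and attach $x'_j$ to the edge entering the leaf $d_{f'(j)}$. This network has $K$ reticulations. It displays the words of types 1 and 2 by construction, and those of type 3 by Lemma 11.

Conversely, let $N$ be a binary network on $Y$ with $r(N)\le K$ that displays $\mathcal W$. The selection words define $2^K$ distinct binary trees on $Z$, and a switching displays only one binary tree on $Z$. So $r(N)=K$, and the switchings correspond bijectively to the selection words.

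*Claim. Every reticulation has exactly one descendant in $Z$, and that descendant is a letter.*

Let $e$ be a reticulation, and let $A$ be its set of descendants in $Z$. Choose a switching $\sigma$ in which every proper descendant of $e$ keeps an edge from $e$ or from another descendant of $e$. Let $\sigma'$ differ from $\sigma$ only at $e$, and let $T,T'$ be the corresponding selection words. As trees, they agree on $A$ and on $Z\setminus A$. Moreover, $A$ is empty or a cluster of both.

By the bijection, $T\ne T'$. So some letter $z$ uses different occurrences in the two words, and two spacers $s,s'$ lie between these occurrences. Exchanging $T$ and $T'$ if necessary, $T$ has the subsequence $o\,z\,s\,s'$ and $T'$ has the subsequence $o\,s\,s'z$. The trees thus disagree on each of the triples
$$\{o,z,s\},\qquad\{o,z,s'\},\qquad\{z,s,s'\}.$$
Each triple must therefore meet both $A$ and $Z\setminus A$.

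If $|A|\ge2$, then $A$ is a prefix of both words. As a prefix of $T$ meeting $\{z,s,s'\}$, it contains $z$. As a prefix of $T'$, it then contains the whole triple, a contradiction. So $A$ has one element. That element lies in all three triples, so $A=\{z\}$. This proves the claim.

By the claim, $o$ and the spacers have no reticulation ancestor. Each letter has at least one, because its position relative to $o$ and the spacers depends on the switching. There are $K$ letters and $K$ reticulations. Hence each letter $z$ has exactly one reticulation ancestor $e_z$, and no reticulation is a proper ancestor of another.

For a leaf $y\ne o$, let its *height* $H_\sigma(y)$ be the distance from $\mathrm{lca}_\sigma(o,y)$ to $o$. If $\sigma$ displays a word starting with $o$, then heights strictly increase along the rest of that word. The heights of the spacers do not depend on $\sigma$.

By the words of type 2, the height of $x_i$ does depend on $\sigma$. So $x_i$ has a reticulation ancestor $e_z$. No reticulation lies properly below $e_z$, so both $x_i$ and $z$ descend from $e_z$ in every switching, whereas $o$ does not. Thus $H_\sigma(x_i)=H_\sigma(z)$ for all $\sigma$.

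The words of type 2 now show that $z$ occurs on both sides of $s_\kappa$ in $W^+$. Hence $z=a_{f(i)}$ for some $f(i)\in[\kappa]$. In the same way, $x'_j$ always has the height of one fixed letter $d_{f'(j)}$.

Suppose $(i,u,j,v)$ is forbidden, with $u=f(i)$ and $v=f'(j)$. In a switching displaying its word of type 3, heights strictly increase along
$$s_u,\ a_u,\ b_u,\ c_v,\ d_v,\ s_{7\kappa+v-1}.$$
This sequence is then a subsequence of the selection word of that switching, and hence of $W^+$. This contradicts Lemma 11. So $G$ is a yes-instance. ∎

Apply Lemma 10 with $M=|Y|-1=14\kappa+1$. In time $2^{O(\kappa)}$ we obtain an equivalent instance of Hybridization Number with $k=18\kappa+1$. It consists of $2^{O(\kappa)}$ binary caterpillars on $O(\kappa^2)$ leaves. An algorithm with running time $2^{o(k\log k)}(n+t)^{O(1)}$ would therefore solve $\kappa\times\kappa$ Clique in time $2^{o(\kappa\log\kappa)}$. This proves Theorem 2. ∎

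## 6. Proof of Proposition 3

Following [7, 8], write $x\preceq y$ if every non-singleton input cluster containing $y$ also contains $x$.

If $x\preceq y\preceq x$ with $x\ne y$, then $x$ and $y$ are siblings in every input tree. Deleting $y$ preserves $r(\mathcal T)$, because $y$ can be reattached to the edge entering $x$. After repeating this reduction, either one leaf remains and the answer is yes, or $\preceq$ is a partial order. Assume the latter.

Let $N$ be a binary network displaying $\mathcal T$ with $r=r(N)\le k$. No two leaves of $N$ share a parent, since they would be equivalent under $\preceq$.

A *side* is a maximal directed path of split vertices that each have a leaf child. The network has $n+r-1$ split vertices, and at most $r$ leaves have a reticulation as parent. So at most $2r-1$ split vertices lie on no side. Each side is followed by an edge into one of these vertices or into a reticulation. Hence there are at most $4r-1$ sides.

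For each side $s$ with at least two leaves, let $\mathrm{top}(s)$ and $\mathrm{bot}(s)$ be its highest and lowest leaf. Delete its other leaves, suppress their parents, and mark the remaining edge of the side. The resulting *core* has $O(k)$ vertices. So all possible cores, with their marks and leaf labels, can be enumerated in time $(n+k)^{O(k)}$.

We claim that the core and $\preceq$ determine $N$. Any non-singleton set $\mathrm{cl}_\sigma(v)$ containing a leaf of a side contains all lower leaves of that side. So the leaves of a side increase under $\prec$ from bottom to top. It remains to show that, for each leaf $x$, at most one marked side $s$ satisfies
$$\mathrm{bot}(s)\prec x\prec\mathrm{top}(s).\tag{4}$$

Suppose two sides $s\ne s'$ satisfy (4). Some non-singleton input cluster $A$ contains $x$ but not $\mathrm{top}(s)$. It contains both $\mathrm{bot}(s)$ and $\mathrm{bot}(s')$. Write $A=\mathrm{cl}_\sigma(v)$. In $\sigma$, the vertex $v$ is a proper ancestor of $\mathrm{bot}(s)$ and not an ancestor of $\mathrm{top}(s)$, so it lies on $s$. The path from $v$ to $\mathrm{bot}(s')$ enters $s'$ at its first vertex. Thus $N$ has a directed path from the first vertex of $s$ to the first vertex of $s'$. By symmetry it also has one in the opposite direction, contradicting acyclicity.

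The algorithm tries every core. It assigns each missing leaf to the unique marked side satisfying (4), and sorts each side by $\prec$. It discards the core if either step is impossible. Otherwise it checks every input tree against the at most $2^k$ switchings of the resulting network. The total time is $(n+k)^{O(k)}t$.

For binary input, first apply the polynomial-time kernelization of [6]. It preserves $k$ and either rejects or leaves at most $20k^2$ leaves. The total time is then $2^{O(k\log k)}(n+t)^{O(1)}$. ∎
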